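# Optimal Distributed Colouring of Hyperbolic Random Graphs in Three Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many colours are needed to colour a hyperbolic random graph (HRG) in a constant number of rounds of the CONGEST model. Maus and Ruff showed that the random colour trial finishes in two rounds with $\varepsilon\Delta$ colours. Lakis, Lengler and Pittet reduced the palette to $\chi^{1+\varepsilon}$ for $O(1)$ rounds and to $\frac43\chi$ for $O((\log\log n)^2)$ rounds. We close the gap to the chromatic number $\chi$.

- We give deterministic algorithms that use $\chi\cdot\operatorname{polylog} n$ colours in **one** round, $(1+o(1))\chi$ colours in **two** rounds, and **exactly $\chi$** colours in **three** rounds. They succeed with probability $1-n^{-\omega(1)}$ over the graph, for all ID assignments. The first two need only polynomial local computation.
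- We determine the number of colours that the random colour trial itself needs to finish in two rounds. It is $n^{\max\{1/2,\,1/(4\alpha-1)\}+o(1)}$, where $2\alpha+1$ is the power-law exponent. This is polynomially smaller than $\Delta$.

The main structural tool says that in an HRG the degree of a vertex, taken modulo an integer, behaves like a random label.

## 1 Introduction

In the CONGEST model the nodes of a graph communicate in synchronous rounds, using messages of $O(\log n)$ bits. In the vertex colouring problem every node must output a colour that none of its neighbours outputs. The usual target is $\Delta+1$ colours, where $\Delta$ is the maximum degree. On networks with power-law degrees this target is weak. A hyperbolic random graph [KPK+10] with parameter $\alpha\in(1/2,1)$ has $\Delta=n^{1/(2\alpha)+o(1)}$ [GPP12], but its chromatic number is only $\chi=\Theta(n^{1-\alpha})$ [BMRS25].

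Maus and Ruff [MR26] began the study of distributed colouring on HRGs with the following algorithm.

> **Random colour trial (RCT).** In each round, every uncoloured vertex tries a uniformly random colour among those that no neighbour has kept so far. It keeps this colour unless a neighbour tries the same one.

We write *a.a.s.* for probability $1-o(1)$ and *w.e.h.p.* for probability $1-n^{-\omega(1)}$. The main theorem of [MR26] states that RCT with $\varepsilon\Delta$ colours a.a.s. finishes in two rounds, and that it fails with $n^{\delta}\chi$ colours for some $\delta>0$. A variant that favours large degrees gets by with $\Delta^{1-\delta}$ colours. Maus and Ruff ask for CONGEST algorithms that use $(1+o(1))\chi$ colours, that are deterministic, or that succeed with high probability.

The best bounds so far are due to Lakis, Lengler and Pittet [LLP26] and are listed in the table below. Their approach needs more colours than the degeneracy of the graph. They suspect that the degeneracy is an obstacle to efficient distributed colouring, and that $(1+o(1))\chi$ colours are hard to achieve.

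### 1.1 Our Contribution

We show that there is no such obstacle. As initial knowledge a node has $n$, the model parameters $\alpha$ and $C$, a bound $\Lambda=n^{O(1)}$ on the IDs, its own ID and its own degree. It does not know any coordinates.

**Theorem 1 (Deterministic colouring).** *Let $c=(1-\alpha)^2/200$. There are deterministic CONGEST algorithms such that, w.e.h.p., an HRG is properly coloured for every assignment of distinct IDs from $\{1,\dots,\Lambda\}$*

1. *in one round with $O(\chi\log^{12}n)$ colours;*
2. *in two rounds with at most $(1+n^{-c})\chi$ colours;*
3. *in three rounds with exactly $\chi$ colours.*

*In parts 1 and 2, each node sends the same message to all its neighbours, and local computation is polynomial in $n$.*

| | Rounds | Colours | Type | Guarantee |
|---|---|---|---|---|
| [MR26], RCT | $2$ | $\varepsilon\Delta$ | randomised | a.a.s. |
| [MR26], degree priority | $2$ | $\Delta^{1-\delta}$ | randomised | a.a.s. |
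| [LLP26] | $O(1)$ | $\chi^{1+\varepsilon}$ | randomised | a.a.s. |
| [LLP26] | $O(\log\log n)$ | $O(\chi\log\log n)$ | randomised | a.a.s. |
| [LLP26] | $O((\log\log n)^2)$ | $\frac43\chi$ | randomised | a.a.s. |
| Theorem 1 | $1$ | $O(\chi\log^{12}n)$ | deterministic | w.e.h.p. |
| Theorem 1 | $2$ | $(1+n^{-c})\chi$ | deterministic | w.e.h.p. |
| Theorem 1 | $3$ | $\chi$ | deterministic | w.e.h.p. |

Part 3 uses the unbounded local computation that the CONGEST model allows. We have not optimised the constants, and the results are asymptotic.

**The random colour trial.** Our second theorem replaces the bound $\varepsilon\Delta$ for RCT by the optimal exponent. As in [MR26], one trial counts as one round here. In Theorem 1, a round is a single exchange of messages.

**Theorem 2 (Two-round threshold of RCT).** *Let $\zeta=\max\{\frac12,\frac1{4\alpha-1}\}$, let $\varepsilon>0$, and run RCT with $q$ colours on an HRG.*

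1. *If $q\ge n^{\zeta+\varepsilon}$, then a.a.s. all vertices are coloured after two rounds.*
2. *If $q\le n^{\zeta-\varepsilon}$, then w.e.h.p. some vertex is uncoloured after two rounds.*

Since $\zeta<1/(2\alpha)$, plain RCT already works with $\Delta^{1-\delta}$ colours. For $\alpha<3/4$, it needs polynomially fewer colours than the two-round bound $\chi^2\log^4n$ that [MR26] proves for degree priority.

### 1.2 Background on Hyperbolic Random Graphs

Baguley, Maus, Ruff and Skretas [BMRS25] approximate $\chi$ within a factor $4/3$ by a sequential greedy algorithm. Simulating Theorem 1(2) gives a factor $1+o(1)$ in polynomial time.

Maus, Ruff, Simons and Skretas [MRSS26] show that maximal independent set and maximal matching need $\Omega(\log\log n/\log\log\log n)$ rounds on HRGs. They deduce the same bound for computing the embedding. This is consistent with our results, as we only locate vertices of degree about $\sqrt n$, and only approximately. For Euclidean random geometric graphs, centralised recovery of coordinates is studied in [DMM18, DDHM21].

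### 1.3 Background on Distributed Graph Colouring

Several of our ingredients come from earlier work.

- Maus and Ruff [MR26] obtain $(1+o(1))\chi$ colours in $O(1)$ rounds with messages of unbounded size, by treating the inner and outer disk separately. We use a similar split, and their notion of neighbours of larger degree.
- Estimating the radius by inverting the expected degree appears in [LLP26].
- The one-round colour choice is Linial's [Lin92], with the polynomial set system of [EFF85].
- Residues of degrees have been used for canonical labelling of Erdős–Rényi graphs [BK79, GRS22]. See [RVZ26] for distributed uses of such labellings.
- Colouring a geometric graph through a linear program on cells is an idea of McDiarmid and Müller [MM11].
- Lemma 13 derandomises the one-round reconstruction of hereditary graph classes by Montealegre, Perez-Salazar, Rapaport and Todinca [MPRT17].

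## 2 A Bird's Eye View on our Analysis

**One round.** We group the vertices by their degree modulo $Q\approx\chi$. Outside the central clique, every vertex then has only polylogarithmically many neighbours of at least its degree in its own group. One step of Linial's algorithm colours all groups. For the vertices of degree below $n^{1/2-\delta}$, this takes only $o(\chi)$ colours.

**Two rounds.** What remains are essentially the vertices of degree $n^{1/2\pm\delta}$. Each of them names an adjacent *anchor*, taken from a small set of vertices of lower degree. Simultaneously, vertices of very large degree broadcast pairs of anchors that they can see. This gives all remaining vertices the same approximate map of the disk. They then read their colours from a fixed *template* graph. The template is a subgraph of the HRG, so it needs at most $\chi$ colours, although we never determine the value of $\chi$.

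**Three rounds.** One leader reconstructs the subgraph on the remaining vertices from one short message per vertex, and colours it optimally. The low-degree vertices cannot wait for the result. They reuse the colours of the innermost vertices, which are fixed after the first round.

**RCT.** The difficulty is that vertices of degree above $q$ may have tiny palettes in the second round. If $q\gg n^{1/(4\alpha-1)}$, such vertices are far apart in angle and their palettes are nearly independent. If $\sqrt n\le q\ll n^{1/(4\alpha-1)}$, many of them have nested neighbourhoods, and their palettes share a colour.

## 3 Conclusion

Three rounds with small messages suffice to colour an HRG optimally, and two rounds suffice asymptotically.

**Future directions.** We prove no lower bound for general algorithms. Can one round achieve $O(\chi)$ colours, or two rounds exactly $\chi$? Can exactly $\chi$ colours be reached with polynomial local computation? How many colours does RCT need to terminate at all?

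**Outline.** Sections 4 and 5 collect the properties of HRGs that we use. Sections 6 to 8 prove Theorem 1, and Section 9 proves Theorem 2.

## 4 Hyperbolic Random Graphs

Fix $\alpha\in(1/2,1)$ and $C\in\mathbb R$, and let $R=2\log n+C$, where $n$ is sufficiently large. The vertex set $V$ of $G$ is a Poisson point process on the hyperbolic disk of radius $R$. It has $n$ points in expectation, uniform angles $\varphi$, and radial density $\rho(r)=\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Two points are *adjacent* if their distance is at most $R$.

We write $\lambda(S)$ for the expected number of vertices in a region $S$, $B_x$ for the set of points adjacent to $x$, and $\angle(x,y)\in[0,\pi]$ for angular distance.

**Weights.** Let $\nu=e^{R/2}=\Theta(n)$. The *weight* of a point of radius $r$ is $w=e^{(R-r)/2}\in[1,\nu]$. In the coordinates $(w,\varphi)$ the intensity is

$$\frac{\alpha n}{\pi}\,w^{-2\alpha-1}\cdot\frac{1-(w/\nu)^{4\alpha}}{(1-\nu^{-2\alpha})^2}.\tag{1}$$

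In particular, the expected number of vertices of weight at least $a$ is $O(na^{-2\alpha})$. A *box* is the product of a weight interval and an arc. A *layer* is the set of points with weight in an interval $[a,2a]$.

**Lemma 3 (Angles).** *Points of weights $w,w'$ are adjacent if and only if their angular distance is at most $\theta(w,w')$, where $\theta$ is non-decreasing in both arguments. If $ww'\ge\nu$ then $\theta=\pi$. Otherwise*

$$\frac{ww'/\nu}{\sqrt{(1+w^2/\nu^2)(1+w'^2/\nu^2)}}\le\sin\frac\theta2\le\frac{ww'}\nu.\tag{2}$$

*In all cases, $\min\{\pi,ww'/\nu\}\le\theta\le\pi ww'/\nu$.*

*Proof.* The set $B_y$ is convex and contains the origin, which gives monotonicity. Let $r,r'$ be the radii. The condition $ww'\ge\nu$ means $r+r'\le R$, and then the points are always adjacent. Otherwise the hyperbolic law of cosines gives

$$\sin^2\frac\theta2=\frac{\cosh R-\cosh(r-r')}{2\sinh r\sinh r'}=\Big(\frac{ww'}{\nu}\Big)^2\,\frac{1-e^{-(R+r-r')}}{1-e^{-2r}}\cdot\frac{1-e^{-(R+r'-r)}}{1-e^{-2r'}}.\tag{3}$$

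Since $r\le R+r-r'\le2r$, the first of the last two fractions lies between $1/(1+e^{-r})$ and $1$, and $e^{-r}=w^2/\nu^2$. The second is symmetric. This proves (2), and the last claim follows from $2\sin(\theta/2)\le\theta\le\pi\sin(\theta/2)$. ∎

Let $f(w)=\lambda(B_x)$ for a point $x$ of weight $w$. This function is continuous and non-decreasing.

**Lemma 4 (Expected degree).** *We have $f(w)=\Theta(w)$, and the points of $B_x$ of weight at least $a$ have measure $O(wa^{1-2\alpha})$. Moreover, $f(w_2)-f(w_1)=\Theta(w_2-w_1)$ whenever $\log n\le w_1\le w_2\le n/\log n$.*

*Proof.* The first sentence follows by integrating the last bounds of Lemma 3 against (1).

For the second, let $r$ be the radius belonging to a weight $w$ in the given range, so that $r$ and $R-r$ both tend to infinity. We have $f=\frac n\pi\int_0^R\theta\,\rho(r')\,dr'$. For $r'<R-r$ the angle $\theta$ is constant in $r$. For $r'>R-r$, differentiating (3) gives

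$$-\partial_r\theta=\tan\frac\theta2\,\Big(\coth r+\frac{\sinh(r-r')}{\cosh R-\cosh(r-r')}\Big)=(1+o(1))\tan\frac\theta2,$$

because $|r-r'|\le R-\omega(1)$. Put $\xi=r+r'-R\in(0,r]$. By (2), we have $e^{-\xi/2}/2\le\tan(\theta/2)\le(e^\xi-1)^{-1/2}$. Also $\rho(r')=\Theta(e^{\alpha(\xi-r)})$. As $\theta$ is monotone and absolutely continuous in $r$, we may differentiate under the integral and obtain

$$-\frac{df}{dr}=\Theta(ne^{-\alpha r})\int_0^re^{\alpha\xi}\tan\frac\theta2\,d\xi=\Theta(ne^{-r/2})=\Theta(w).$$

The claim follows from $dw/dr=-w/2$. ∎

## 5 Typical HRGs: Weights, Residues & Seniors

The *estimated weight* $\hat w_v$ of a vertex $v$ is the largest $w\in[1,\nu]$ with $f(w)\le\deg v$, or $1$ if there is none. It is a non-decreasing function of the degree.

**Lemma 5 (Concentration).** *W.e.h.p. the following hold.*

(a) *For every vertex $v$, the numbers $\deg v+\log^2n$, $w_v+\log^2n$ and $\hat w_v+\log^2n$ agree up to constant factors. If $w_v$ or $\hat w_v$ lies in $[n^{9/20},n^{3/4}]$, then $\hat w_v=(1\pm n^{-1/5})w_v$.*

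(b) *Every box $S$ contains $\lambda(S)\pm O(\sqrt{\lambda(S)}\log n+\log^2n)$ vertices.*

*Proof.* The degree of a vertex of weight $w$ is Poisson with mean $f(w)$. By a Chernoff bound and a union bound (via the Mecke formula), all vertices satisfy $\deg v=f(w_v)\pm O(\sqrt{w_v}\log n+\log^2n)$. Lemma 4 now gives (a).

For (b), apply a Chernoff bound to the polynomially many boxes whose endpoints are multiples of $n^{-3}$. Every box lies between two of these whose measures differ by $o(1)$. ∎

The vertices of weight at least $\sqrt\nu$ form a clique, so Lemma 5(b) gives

$$\chi=\Omega(n^{1-\alpha}).\tag{4}$$

### 5.1 Residue Lemma

Degrees of nearby vertices are strongly dependent. Inside a clique, however, they become independent once we condition on everything outside it.

**Lemma 6 (Residue lemma).** *W.e.h.p. the following holds for every box $S=[a,b]\times I$ with $\log^4n\le a<b\le\min\{2a,n/\log n\}$ and $|I|\le a^2/\nu$, every integer $1\le Q\le(b-a)/\log^3n$, and every $j$. The number of vertices in $S$ whose degree is congruent to $j$ modulo $Q$ is $O(\lambda(S)/Q+\log^2n)$. It is $\Omega(\lambda(S)/Q)$ if $\lambda(S)/Q\ge\log^2n$.*

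*Proof.* By (2), any two points of $S$ are adjacent. This remains true after rounding the endpoints as in Lemma 5(b). It therefore suffices to treat fixed $S$ and $Q$.

For $x\in S$ let $X(x)=|B_x\cap(V\setminus S)|$. Fix $\varphi\in I$. The sets $B_{(w,\varphi)}\setminus S$ increase with $w$ and have measure $f(w)-\lambda(S)$. Hence $w\mapsto X(w,\varphi)$ is a Poisson process of rate one, observed at time $f(w)-\lambda(S)$. By Lemma 4, the range $w\in[a,b]$ corresponds to a time interval of length $T=\Theta(b-a)=\Omega(Q\log^3n)$.

W.e.h.p. the process makes between $T/2$ and $2T$ jumps in this interval. Consider its successive holding times in states congruent to $j$. Given the initial state, these are independent exponential variables of mean one. The total time spent in such states lies between the sum of the first $\lfloor T/2Q\rfloor-1$ of them and the sum of the first $\lceil2T/Q\rceil+1$. W.e.h.p. both sums are $\Theta(T/Q)$. By Lemma 4 again, w.e.h.p.

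$$\big|\{w\in[a,b]:X(w,\varphi)\equiv j\}\big|=\Theta((b-a)/Q)\quad\text{for all }j.$$

By Fubini's theorem and Markov's inequality, w.e.h.p. this fails for at most a $1/(2Q)$ fraction of the angles $\varphi\in I$. Fix an outcome of $V\setminus S$ with this property. The intensity varies only by a constant factor on $S$. So a point $x$ drawn from the normalised intensity on $S$ has $\Pr(X(x)\equiv j)=\Theta(1/Q)$ for every $j$.

Now condition also on $k=|V\cap S|$. The $k$ vertices are independent random points of $S$, and each has degree $X(v)+k-1$. The number in a given residue class is therefore binomial with parameters $k$ and $\Theta(1/Q)$. Chernoff bounds for $k$ and for this binomial complete the proof. ∎

### 5.2 Seniors

A *senior* of $v$ is a neighbour $u$ with $\deg u\ge\deg v$.

**Lemma 7 (Senior lemma).** *W.e.h.p., for every power of two $1\le Q\le n$, every vertex $v$ has $O(w_v^{2-2\alpha}/Q+\log^4n)$ seniors whose degree is congruent to $\deg v$ modulo $Q$.*

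*Proof.* If $w_v=O(\log^4n)$, this follows from Lemma 5(a). Otherwise, all seniors have weight at least $c_0w_v\ge\log^4n$ for a constant $c_0>0$. Consider the layers $[a,2a]$ with $a=2^ic_0w_v$ and $i\ge0$. Those with $2a>n/\log n$ contain $O(\log^2n)$ vertices in total.

In any other layer, the neighbours of $v$ lie within angle $2\pi w_va/\nu$ of $v$. They are thus covered by $O(1)$ boxes of arc length $\min\{2\pi,c_0w_va/\nu\}\le a^2/\nu$, each of measure $O(w_va^{1-2\alpha})$. Apply Lemma 6 with the largest power of two that is at most $\min\{Q,a/\log^3n\}$. This modulus divides $Q$, so the layer contributes

$$O\big(w_va^{1-2\alpha}/Q+w_va^{-2\alpha}\log^3n+\log^2n\big).$$

Summing over the layers gives the claim, since $\alpha>1/2$. ∎

We call $G$ *typical* if it satisfies Lemmas 5 to 7. These properties do not involve IDs. In Sections 6 to 8 we fix a typical graph and arbitrary IDs, and no further randomness is used.

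All three algorithms start in the same way: **in round 1, every vertex sends its ID and degree to all neighbours.**

## 6 Colouring in One Round (Proof of Theorem 1, part 1)

Given a threshold $\tau\in[n^{9/20},2\sqrt\nu]$, call $v$ *light* if $\hat w_v<\tau$. Let $Q$ be the smallest power of two that is at least $\tau^{2-2\alpha}$. The *class* of a vertex is its degree modulo $Q$. By Lemma 7, a light vertex has at most $L=\lceil\log^5n\rceil$ seniors in its own class.

Let $\ell=O(\log n)$ be the bit length of the IDs, and let $p$ be the smallest prime larger than $L\ell$. The bits of the ID of $v$ are the coefficients of a polynomial over $\mathbb F_p$ of degree less than $\ell$. Let $F_v\subseteq\mathbb F_p^2$ be its graph. Then $|F_v|=p$, and $|F_u\cap F_v|<\ell$ for $u\ne v$.

> **Light rule.** A light vertex $v$ of class $j$ takes the first colour of $\{j\}\times F_v$ that lies in no set $\{j\}\times F_u$, where $u$ ranges over its light seniors of class $j$.

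**Proposition 8.** *After round 1, the light rule properly colours the light vertices with $Qp^2=O(\tau^{2-2\alpha}\log^{12}n)$ colours.*

*Proof.* At most $L\ell<p$ colours are excluded, so $v$ finds a colour. Different classes use different colours. Of two adjacent light vertices in the same class, one is a senior of the other, and the other avoids its whole set. ∎

*Proof of Theorem 1(1).* Take $\tau=2\sqrt\nu$. The vertices that are not light have weight at least $\sqrt\nu$ and form a clique. After round 1, each of them knows the rank of its ID in this clique and takes the new colour with that number. By (4), the total is $O(\chi\log^{12}n)$. ∎

## 7 Colouring in Two Rounds (Proof of Theorem 1, part 2)

We set

$$\delta=\tfrac{1-\alpha}{200},\quad\tau=\sqrt\nu\,n^{-\delta},\quad\eta=n^{-8\delta},\quad a_0=\sqrt\nu\,n^{-9\delta},\quad Q_0=\lceil n^{1-\alpha-18\delta}\rceil,\quad P=\lceil n^{29\delta}\rceil.$$

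A vertex is *light* if $\hat w<\tau$, *top* if $\hat w\ge\sqrt\nu\,n^\delta$, and *middle* otherwise. Some vertices have an additional role.

- An *anchor* is a vertex with $\hat w\in[a_0,(1+\eta)a_0]$ whose degree is divisible by $Q_0$.
- A *reporter* is a vertex $h$ with $2\eta\le\hat w_ha_0/\nu\le0.9$. Its *reach* is $\vartheta(h)=2\arcsin(\hat w_ha_0/\nu)$.

All these notions depend only on the degree. Middle vertices, anchors and reporters have weights in $[n^{9/20},n^{3/4}]$. For them $\hat w=(1\pm o(\eta))w$, and the correction factors in (1) and (2) are $1\pm O(n^{-1/2})$. A reporter has $\hat w\ge2\sqrt\nu\,n^\delta$, so it is adjacent to every middle vertex.

> **Round 2.** Every middle vertex sends the smallest ID of an adjacent anchor.
>
> Every reporter $h$ writes $\deg h\bmod P^3$ in base $P$, with digits $x_0,x_1,x_2$. Suppose that $x_0$ is prime and that, for $i=1,2$, exactly one anchor adjacent to $h$ has an ID congruent to $x_i$ modulo $x_0$. Then $h$ *reports* this pair of anchors by sending their IDs.

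### 7.1 A Common Map of the Disk

**Lemma 9 (Anchors).** *There are at most $n^{28\delta}$ anchors, and every arc of length $n^{-18\delta}$ contains one. Every middle vertex is adjacent to an anchor, and all anchors adjacent to it lie within angle $O(\eta)$.*

*Proof.* Every anchor has weight in $[(1-\eta)a_0,(1+2\eta)a_0]$. Every vertex with weight in $[(1+\eta/3)a_0,(1+2\eta/3)a_0]$ and degree divisible by $Q_0$ is an anchor. Combine either interval with an arc of length $n^{-18\delta}/2$ to form a box $S$. Lemma 6 applies, because $a_0^2/\nu=n^{-18\delta}$ and $Q_0\le\eta a_0/(3\log^3n)$. We have

$$\lambda(S)/Q_0=\Theta\big(na_0^{-2\alpha}\eta\, n^{-18\delta}/Q_0\big)=\Theta(n^{(18\alpha-8)\delta}).$$

So each such arc contains an anchor, and there are $O(n^{(18\alpha+10)\delta})$ anchors in total. For a middle vertex and an anchor, Lemma 3 gives $n^{-10\delta}/2\le\theta\le O(\eta)$. This proves the last claim. ∎

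For anchors $b,b'$, possibly equal, let $D(b,b')$ be the minimum of $2\vartheta(h)$ over the reporters $h$ that report $(b,b')$. All middle vertices hear all reporters, so they compute the same function $D$.

**Lemma 10 (Positions).** *Every pair of anchors is reported, and $D(b,b')=\angle(b,b')\pm O(\eta)$. From $D$ one can compute angles $\hat\varphi_b$ such that, after a suitable rotation and reflection of the disk, $\hat\varphi_b=\varphi_b\pm O(\eta)$ for all anchors $b$.*

*Proof.* The function $\arcsin$ is Lipschitz on $[0,0.95]$. By (2), every reporter $h$ and anchor $b$ therefore satisfy

$$\theta(w_h,w_b)=\vartheta(h)\pm O(\eta).\tag{5}$$

If $h$ reports $(b,b')$, it is adjacent to both. Hence $\angle(b,b')\le2\vartheta(h)+O(\eta)$.

For the converse, fix $b,b'$ and put $y=\angle(b,b')/2+K_1\eta$ for a large constant $K_1$. Define $W$ by $2\arcsin(Wa_0/\nu)=y$. Let $S$ be the box with weights $[W,(1+\eta)W]$ whose arc has length $\eta$ and is centred midway between $b$ and $b'$.

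Since $K_1\eta\le y\le\pi/2+o(1)$, every vertex $h\in S$ is a reporter. It has $\vartheta(h)=y\pm O(\eta)$, with a constant independent of $K_1$. By (5), it is adjacent to both $b$ and $b'$ if $K_1$ is large enough.

We have $\sqrt\nu\,n^{\delta}\le W\le\sqrt\nu\,n^{9\delta}$. Thus $P^3\le\eta W/\log^3n$ and $\lambda(S)/P^3=\Omega(n^{1-\alpha-121\delta})$. By Lemma 6, every residue modulo $P^3$ occurs among the degrees in $S$.

At most $2n^{28\delta}\log_2\Lambda$ primes divide the difference between the ID of $b$ or $b'$ and the ID of another anchor. There are $\Omega(n^{29\delta}/\log n)$ primes below $P$. So for some prime $x_0<P$, each of $b,b'$ is the only anchor in its residue class modulo $x_0$. A vertex of $S$ whose digits are $x_0$ and these two residues reports $(b,b')$. This gives $D(b,b')\le\angle(b,b')+O(\eta)$.

Finally, let $b_0$ be the anchor of smallest ID. Let $b_1$ minimise $|D(b_0,b_1)-\pi/2|$, with ties broken by ID. By Lemma 9, we can rotate and reflect so that $\varphi_{b_0}=0$ and $\varphi_{b_1}=\pi/2\pm O(\eta)$. Then $\cos D(b,b_0)=\cos\varphi_b\pm O(\eta)$ and $\cos D(b,b_1)=\sin\varphi_b\pm O(\eta)$. We take $\hat\varphi_b$ to be the angle of the vector $(\cos D(b,b_0),\cos D(b,b_1))$. ∎

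From now on we use the rotated and reflected coordinates. This is harmless, because Lemma 5(b) holds for all boxes simultaneously. For a middle vertex $v$, let $\hat\varphi_v$ be the value $\hat\varphi_b$ of the anchor it named. By Lemmas 9 and 10, $\hat\varphi_v=\varphi_v\pm O(\eta)$.

### 7.2 The Template

Let $k=\lceil n^{5\delta}\rceil$ and $\gamma=n^{-3\delta}\log n$. A *type* is a cell

$$[\tau e^{i/k},\tau e^{(i+1)/k})\times[2\pi j/k,\,2\pi(j+1)/k)$$

with $i\ge0$, $\tau e^{i/k}<\sqrt\nu\,n^\delta$ and $0\le j<k$. There are $T=O(n^{10\delta}\log n)$ types. The type of a middle vertex $v$ is the cell containing $(\hat w_v,\hat\varphi_v)$.

For a type $t$, let $S_t$ be its cell with all weights multiplied by $1+\gamma$, and let $w_t$ be the smallest weight in $S_t$. The boxes $S_t$ are disjoint and have measure $\Omega(n^{1-\alpha-12\delta})$. Let $d_{tt'}$ be the supremum of the angular distances between $S_t$ and $S_{t'}$. We say that $t$ and $t'$ *conflict* if

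$$\sin(d_{tt'}/2)\le(1-\eta)\,w_tw_{t'}/\nu.$$

In that case every point of $S_t$ is adjacent to every point of $S_{t'}$, by Lemma 3. Every type conflicts with itself, since $1/k=o(\tau^2/\nu)$.

The *template* $H$ has $m_t=\lfloor(1-\gamma)\lambda(S_t)\rfloor$ vertices of each type $t$, which we call *slots*. Two slots are adjacent if their types conflict. The graph $H$ depends only on $n,\alpha,C$.

**Lemma 11 (Template colouring).** *A colouring of $H$ with at most $\chi+T$ colours can be computed from $n,\alpha,C$ in polynomial time.*

*Proof.* By Lemma 5(b), $S_t$ contains at least $m_t$ vertices of $G$. So $H$ is isomorphic to a subgraph of $G$, and $\chi(H)\le\chi$.

Let $K$ be a large constant, and consider first the types with $w_t\ge\sqrt\nu/K$. Two of them conflict whenever $d_{tt'}\le K^{-2}$. So a set $J$ of such types in which no two conflict has size $O(K^2)$, and there are polynomially many such sets. Solve the linear program

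$$\text{minimise }\sum_Jx_J\quad\text{subject to}\quad x\ge0\ \text{ and }\ \sum_{J\ni t}x_J\ge m_t\ \text{ for all these types }t.$$

Its value is at most $\chi(H)$, as every colouring gives a feasible solution. A basic optimal solution has at most $T$ non-zero entries. Rounding them up colours the slots of these types with at most $\chi+T$ colours.

Colour the other slots greedily, in order of decreasing $w_t$. Let $x\in S_t$ have weight $w_t$. The earlier neighbours of a slot of type $t$ have types $t'$ whose boxes lie in $B_x$ and have weights at least $w_t$. By Lemma 4, there are $O(w_t^{2-2\alpha})=O(K^{2\alpha-2}n^{1-\alpha})$ such neighbours. By (4), this is less than $\chi$ if $K$ is large. ∎

**Lemma 12 (Types).**

(a) *The middle vertices of type $t$ form a clique of size at most $m_t+m_t'$, where $m_t'=\lceil\gamma\log n\cdot\lambda(S_t)\rceil$.*

(b) *Adjacent middle vertices have conflicting types.*

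*Proof.* (a) These vertices lie in the box obtained from the cell $t$ by extending the weights by a factor $1\pm\eta$ and the arc by $O(\eta)$. Its arc has length $O(1/k)=o(\tau^2/\nu)$, so they form a clique. Since $\eta k=o(\gamma)$, the box has measure $(1+O(\gamma))\lambda(S_t)$ by (1). Now apply Lemma 5(b).

(b) Let $u,v$ be adjacent, with types $t,t'$. We have $w_uw_v/\nu=\Omega(n^{-2\delta})$, so Lemma 3 gives

$$\sin\frac{d_{tt'}}2\le\sin\frac{\angle(u,v)}2+O(1/k)\le(1+O(n^{-3\delta}))\frac{w_uw_v}\nu.$$

On the other hand, $w_t\ge(1+\gamma)(1-O(1/k))w_u$, and likewise for $w_{t'}$. Hence $(1-\eta)w_tw_{t'}\ge(1+\gamma)w_uw_v$. Since $n^{-3\delta}=o(\gamma)$, the types conflict. ∎

### 7.3 Putting Everything Together

*Proof of Theorem 1(2).* After round 2, a middle vertex knows its own type $t$ and the types of its middle neighbours. By Lemma 12(a), it knows the rank $i$ of its ID among all vertices of type $t$. If $i\le m_t$, it takes the colour of the $i$-th slot of type $t$ in the colouring of Lemma 11. Otherwise it takes the $(i-m_t)$-th of $m_t'$ colours reserved for $t$. By Lemma 12, this is a proper colouring of the middle vertices.

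Light vertices apply the light rule with a separate palette. Top vertices form a clique and take further new colours according to their ranks. The number of colours in excess of $\chi$ is at most the sum of:

- $T$, from the template;
- $\sum_tm_t'=O(\gamma\log n\cdot n\tau^{-2\alpha}+T)=O(n^{1-\alpha-\delta})$ reserved colours;
- $O(n^{1-\alpha-2(1-\alpha)\delta}\log^{12}n)$ for the light vertices;
- $O(n^{1-\alpha-2\alpha\delta})$ for the top vertices.

With $c=(1-\alpha)\delta$, this sum is $o(n^{1-\alpha-c})$, which is at most $n^{-c}\chi$ by (4). All estimates have polynomial slack, so it suffices to evaluate real numbers to $O(\log n)$ bits. The local computation is then polynomial. ∎

## 8 Optimal Colouring in Three Rounds (Proof of Theorem 1, part 3)

### 8.1 Fingerprints

Call a graph *hyperbolic* if its vertices can be mapped to the hyperbolic plane so that adjacency means distance at most $R$. Induced subgraphs of hyperbolic graphs are hyperbolic.

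We use Warren's theorem [War68], in the form of [PR93] that allows zero signs. For an absolute constant $K_0$, any $m\ge\ell$ real polynomials of degree at most two in $\ell$ variables have at most $(K_0m/\ell)^\ell$ sign patterns. In the hyperboloid model, the hyperbolic cosine of the distance is a bilinear form on $\mathbb R^3$. Taking $\ell=3k$ and padding to $m=3k^2$, we see that there are at most $(K_0k)^{3k}$ hyperbolic graphs on a given set of $k$ vertices.

**Lemma 13 (Fingerprints).** *There are a prime $p'=n^{O(1)}$ and a matrix $z\in\mathbb F_{p'}^{\Lambda\times\Lambda}$ with the following property. For every $M\subseteq\{1,\dots,\Lambda\}$, a hyperbolic graph on $M$ is determined by the values $\sum_{u\in N(v)}z_{vu}$ for $v\in M$.*

*Proof.* Choose a prime $p'=n^{O(1)}$ with $p'\ge2\Lambda(K_0\Lambda)^6$, and choose $z$ uniformly at random. Consider two different hyperbolic graphs on the same vertex set. Let $A$ be the set of vertices whose neighbourhoods differ, and let $k=|A|\ge2$.

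Every edge on which the graphs differ lies inside $A$. For $v\in A$, the difference of the two values at $v$ is therefore a non-zero linear form in row $v$ of $z$. This form depends only on $A$ and on the two subgraphs induced on $A$. The rows are independent, so all $k$ forms vanish with probability $p'^{-k}$.

A union bound over $A$ and the two induced subgraphs shows that $z$ fails with probability at most

$$\sum_{k=2}^{\Lambda}\Lambda^k(K_0k)^{6k}p'^{-k}\le\sum_{k\ge2}2^{-k}<1.\qquad∎$$

We fix such a matrix as part of the algorithm.

### 8.2 The Algorithm

Let $\tau=\sqrt\nu\,n^{-\delta}$ as in Section 7, and take $Q$, $p$ and the classes from Section 6. For a large constant $K$, divide the vertices that are not light into

$$U=\{v:\hat w_v\ge2K\sqrt\nu\}\quad\text{and}\quad M=\{v:\tau\le\hat w_v<2K\sqrt\nu\}.$$

The set $U$ is a clique. Apply Lemma 6 to the layer $[4K\sqrt\nu,8K\sqrt\nu]$. It shows that $U$ contains $\Omega(n^{2(1-\alpha)\delta})\ge p^2$ vertices of every class.

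The *leader* is the vertex with the lexicographically largest pair (degree, ID). By Lemma 5(b), some vertex has weight at least $\sqrt\nu\,n^{2\delta}$. By Lemma 5(a), the leader then has weight $\Omega(\sqrt\nu\,n^{2\delta})$. It lies in $U$ and is adjacent to all other vertices of $U\cup M$. After round 1, all of them know the leader, and the leader knows $U$ and $M$.

**Lemma 14.** *If $K$ is large enough, then $\chi(G[M])\le\chi-|U|$.*

*Proof.* Let $M_1=\{v\in M:\hat w_v\ge\sqrt\nu/K\}$. Every vertex of the clique $U$ is adjacent to every vertex of $M_1$. So $G[M_1]$ can be coloured with $\chi-|U|$ colours.

Extend this colouring greedily to $M$, in order of decreasing degree. All previously coloured neighbours of a vertex are seniors. By Lemma 7 with modulus $1$, there are $O(K^{2\alpha-2}n^{1-\alpha})$ of them. Also $|U|=O(K^{-2\alpha}n^{1-\alpha})$. By (4), these two numbers sum to less than $\chi$ for large $K$, so a colour is always free. ∎

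Identify the light palette $\mathbb Z_Q\times\mathbb F_p^2$ with $\{1,\dots,Qp^2\}$. The algorithm continues as follows.

> **After round 1.** For each class $j$, the $p^2$ vertices of $U$ in class $j$ with the smallest IDs take the colours $\{j\}\times\mathbb F_p^2$, in order. The other vertices of $U$ take the colours $Qp^2+1,\dots,|U|$, in order of ID.
>
> **Round 2.** Every vertex of $U$ sends its colour to its neighbours. Every light vertex then applies the light rule, also excluding the colours it has just received. Every $v\in M$ sends $\sum_{u\in N(v)\cap M}z_{vu}$ to the leader.
>
> **Round 3.** The leader reconstructs $G[M]$ and colours it optimally with the colours $|U|+1,|U|+2,\dots$. It sends each vertex of $M$ its colour.

*Proof of Theorem 1(3).* All messages have $O(\log n)$ bits. The clique $U$ receives the distinct colours $1,\dots,|U|$. By Lemmas 13 and 14, $G[M]$ is properly coloured from $\{|U|+1,\dots,\chi\}$.

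Let $v$ be light and of class $j$. A neighbour in $U$ whose colour lies in $\{j\}\times F_v$ is a senior of class $j$, and it excludes one colour. So the at most $L$ seniors of class $j$ still exclude at most $L\ell<p$ colours, and $v$ finds a colour. This colour differs from those of its neighbours in $U$ by construction, and from those of its light neighbours as in Proposition 8. It is at most $Qp^2\le|U|$, so it is not used in $M$. ∎

## 9 Analysis of Random Colour Trial (Proof of Theorem 2)

We may assume $\varepsilon\le1/10$, and we condition on Lemma 5. Let $\psi_1(v)$ be the first colour that $v$ tries. Let $\Psi(v)$ be the set of colours that no neighbour of $v$ keeps in round 1. Note that $\psi_1(v)\in\Psi(v)$.

Given round 1, let $\psi_2(v)$ be uniform in $\Psi(v)$, independently for all $v$. An edge $uv$ *fails* if both ends are uncoloured after round 1 and $\psi_2(u)=\psi_2(v)$. RCT finishes within two rounds if and only if no edge fails.

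### 9.1 Theorem 2, part 1: Two Rounds Suffice

Put $q_0=n^{\zeta+\varepsilon}\le q$ and $\sigma=\varepsilon/10$. Call $v$ *big* if $\deg v\ge q/2$. A.a.s. $\Delta<n/2$, so in statements about big vertices we may assume $q\le n$. The graph a.a.s. has the following properties.

- **(G1)** $|E|\le n\log n$ and $\sum_{uv\in E}\deg u\deg v\le n^{3-2\alpha+\sigma}$.
- **(G2)** At most $n^{1+\sigma}q_0^{-2\alpha}$ vertices have degree at least $q_0/2$.
- **(G3)** No two vertices $x,y$ of weight at least $q_0n^{-2\sigma}$ have $\angle(x,y)\le n^{\sigma-1}\max\{w_x,w_y\}$.

Each follows from (1), Lemma 5(a) and Markov's inequality. For (G1), we have $\mathbb E|E|=O(n)$. Moreover, the inequality $(ww')^{1-2\alpha}\min\{1,ww'/\nu\}\le\nu^{1-2\alpha}$ gives $\mathbb E\sum_{uv\in E}w_uw_v=O(n^{3-2\alpha}\log^2n)$. For (G3), the expected number of such pairs is $O(n^{1+\sigma}(q_0n^{-2\sigma})^{1-4\alpha})=O(n^{3\sigma-\varepsilon})$. We fix a graph with these properties.

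Let $\beta=(2\alpha-1)\sigma/4$. For a big vertex $v$, let $Z_v$ be the set of its neighbours $z$ such that $w_z\le n^\beta$ and all other neighbours of $z$ have weight at most $n^{\sigma/2}$. These vertices play the role of the leaves in [MR26].

**Lemma 15.** *If $v$ is big, then $|Z_v|=(1-o(1))\deg v$. If $u\neq v$ is also big, then no vertex of $Z_v$ lies in, or is adjacent to, the set $(N(u)\cup\{u\})\setminus\{v\}$.*

*Proof.* Summing Lemma 5(b) over layers shows that $v$ has $O(w_vn^{\beta(1-2\alpha)}+\log^3n)=o(w_v)$ neighbours of weight above $n^\beta$.

Let $y\ne v$ have weight above $n^{\sigma/2}$ and be adjacent to one of the other neighbours of $v$. Then $\angle(y,v)\le\pi n^\beta(w_y+w_v)/\nu$, so (G3) forces $w_y<w_vn^{-\sigma}$. A layer $[a,2a]$ contains $O(n^\beta w_va^{-2\alpha}+\log^2n)$ such vertices $y$, each of degree $O(a)$. Summing over $n^{\sigma/2}\le a\le w_vn^{-\sigma}$, their total degree is

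$$O\big(w_vn^{\beta-(2\alpha-1)\sigma/2}+w_vn^{-\sigma}\log^2n\big)=o(w_v).$$

This proves the first claim.

By definition, $u$ is neither in $Z_v$ nor adjacent to it. Suppose that some $y\in N(u)\setminus\{v\}$ is adjacent to $z\in Z_v$. Then $w_y\le n^{\sigma/2}$, and the path $u,y,z,v$ gives $\angle(u,v)=O(n^{\sigma/2-1}\max\{w_u,w_v\})$. This contradicts (G3). ∎

**Lemma 16.** *Let $v$ be big. Let $Y$ be a random colour such that $Y$ and the first tries outside $Z_v$ are jointly independent of the first tries in $Z_v$. Then*

$$\mathbb E\left[\frac{\mathbf 1\{Y\in\Psi(v),\ Y\ne\psi_1(v)\}}{|\Psi(v)|}\right]\le\frac{n^\sigma}q.$$

*Proof.* Write $d=\deg v$. Condition on $Y$ and on the tries outside $Z_v$, with $Y\ne\psi_1(v)$. Since $q\ge n^{1/2+\varepsilon}$, w.e.h.p. no colour is tried by more than $\sqrt n$ of the vertices outside $Z_v$.

Call $z\in Z_v$ *blocked* if a neighbour outside $Z_v$ tries $Y$. Such a neighbour is not $v$, so it has degree $O(n^{\sigma/2})$. Hence only $O(n^{1/2+\sigma/2})=o(d)$ vertices are blocked. By Lemma 15, there is a set $Z$ of $\min\{(1-o(1))d,\lceil q\log q\rceil\}$ unblocked vertices.

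If $Y\in\Psi(v)$, then no vertex of $Z$ keeps $Y$. So either no vertex of $Z$ tries $Y$, or some vertex of $Z$ and one of its $O(n^\beta)$ neighbours in $Z_v$ both try $Y$. Therefore

$$\Pr\big(Y\in\Psi(v),\,Y\ne\psi_1(v)\big)\le e^{-(1-o(1))d/q}+O(n^\beta\log n/q).\tag{6}$$

If $d\ge(1-\sigma/2)q\log q$, this is $o(n^\sigma/q)$, and we are done because $|\Psi(v)|\ge1$.

Otherwise, the expected number of colours that no neighbour of $v$ tries is at least $qe^{-d/q}/2\ge q^{\sigma/2}/2$. The Chernoff bound applies to the number of empty bins [DR98], so w.e.h.p. $|\Psi(v)|\ge qe^{-d/q}/4$. Multiplying (6) by $4e^{d/q}/q$ and using $e^{d/q}\le q$ bounds the expectation by $n^{\beta+o(1)}/q$. ∎

*Proof of Theorem 2(1).* **Case 1** [an end of $uv$ is not big]. That end has at least $q/2$ available colours in round 2. Both ends are uncoloured after round 1 with probability at most $1/q+\deg u\deg v/q^2$. Indeed, either they try the same colour, or they collide with two distinct further vertices. By (G1), the expected number of failing edges of this kind is

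$$O\big(n\log n/q^2+n^{3-2\alpha+\sigma}/q^3\big)=o(1).$$

Here we used $\zeta\ge1/2$ and $3\zeta\ge3-2\alpha$. The latter is clear for $\alpha\ge3/4$. For $\alpha\le3/4$ it is equivalent to $(4\alpha-3)(\alpha-1)\ge0$.

**Case 2** [both ends are big]. If $uv$ fails, then one of the following occurs:

1. $\psi_1(u)=\psi_1(v)$;
2. $\psi_2(u)=\psi_1(v)\ne\psi_1(u)$;
3. $v$ is uncoloured after round 1, and $\psi_2(v)=\psi_2(u)\ne\psi_1(v)$.

The first event has probability $1/q$. The second has probability at most $n^\sigma/q$, by Lemma 16 applied to $u$ with $Y=\psi_1(v)$.

For the third, let $\Psi^*$ be the set of colours kept by no vertex of $N(u)\setminus\{v\}$. By Lemma 15, it does not depend on the tries in $Z_v$. It equals $\Psi(u)$ whenever $v$ is uncoloured. Let $Y$ be uniform in $\Psi^*$, coupled so that $Y=\psi_2(u)$ in that case. Lemma 16 applied to $v$ bounds the third probability by $n^\sigma/q$.

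By (G2), the expected number of failing edges with two big ends is $O(n^{2+3\sigma}q_0^{-4\alpha-1})$. This is $o(1)$, since $(4\alpha+1)\zeta\ge2$. ∎

### 9.2 Theorem 2, part 2: Limitations of Random Colour Trial

*Proof of Theorem 2(2).* The claim is trivial if $q<\chi$. So by (4), we may assume $q=n^{\Omega(1)}$.

**Case 1** [$q\le n^{1/2-\varepsilon}$]. Split the circle into $\Theta(n)$ equal arcs of length at most $1/\nu$. Independently and with constant probability, each arc contains two vertices of weight at most $2$, and these are adjacent. So w.e.h.p. there is a matching of $\Omega(n)$ edges whose ends have degree $O(\log^2n)$.

W.e.h.p. both ends try the same first colour on $\Omega(n/q)$ of these edges. Their palettes lose only $o(q)$ colours. Given round 1, each of these edges therefore fails independently with probability at least $1/(2q)$. The probability that none fails is $\exp(-\Omega(n/q^2))$.

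**Case 2** [$q>n^{1/2-\varepsilon}$]. Now $\zeta=1/(4\alpha-1)$. Put $W=n^{\zeta-\varepsilon/2}$, so that $W\ge qn^{\varepsilon/2}$ and $W\ge n^{9/20}$.

*Nested pairs.* Split the circle into $\Theta(n/W)$ equal arcs of length at most $W/\nu$. Independently and with probability $\Theta(W^{2-4\alpha})$, each arc contains a vertex $v$ with weight in $[W,2W]$ and a vertex $u$ with weight in $[8W,16W]$. W.e.h.p. we obtain $\Omega(nW^{1-4\alpha})=n^{\Omega(1)}$ disjoint pairs of this kind.

For each pair, $B_v\subseteq B_u$. Indeed, if $w_uw'<\nu$, then Lemma 3 gives

$$\theta(w_v,w')+\angle(u,v)\le(2\pi+1)Ww'/\nu\le\theta(w_u,w').$$

All these vertices have degree $\Omega(qn^{\varepsilon/2})$, so w.e.h.p. they are all uncoloured after round 1. Any other neighbour of $v$ that tries $\psi_1(u)$ is adjacent to $u$ and discards this colour. Hence $\psi_1(u)\in\Psi(u)\cap\Psi(v)$.

*Small palettes.* We claim that w.e.h.p. $|\Psi(x)|=O(\log^3n)$ for every vertex $x$ with weight in $[W,16W]$. Such a vertex has $\Omega(W)$ neighbours of weight at most $2$, each of degree $O(\log^2n)$. Choose an independent set $Z$ of $\Omega(W/\log^2n)$ of them.

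Let $s=(2\alpha-1)/5$, and let $A$ be the set of vertices of weight at least $Wn^{-s}$ that have a neighbour in $Z$. Each $y\in A$ satisfies $\angle(x,y)=O((W+w_y)/n)$. In every layer, this confines $A$ to a box of measure $O(W^{1-2\alpha}n^{2\alpha s})=O(1)$. So $|A|=O(\log^3n)$ by Lemma 5(b).

Fix a colour $\psi$, and sum $|N(y)\cap Z|$ over the vertices $y\notin A\cup Z$ that try $\psi$. The terms are independent and of size $O(Wn^{-s})$, and the sum has mean $O(|Z|\log^2n/q)=o(|Z|)$. By a Chernoff bound, w.e.h.p. it is at most $|Z|/2$.

So at least $|Z|/2\ge qn^{\varepsilon/3}$ vertices of $Z$ have no neighbour outside $A$ that tries $\psi$. W.e.h.p. one of them tries $\psi$ itself, and it keeps $\psi$ unless a vertex of $A$ tries it. By a union bound over the colours, $\Psi(x)\subseteq\psi_1(A)$. This proves the claim.

Given round 1, each nested pair now fails independently with probability $\Omega(\log^{-6}n)$. There are $n^{\Omega(1)}$ pairs, so w.e.h.p. one of them fails. ∎
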